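\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\bE{\mathbb{E}}
\newcommand\bL{\mathbb{L}}
\newcommand\bT{\mathbb{T}}
\newcommand\fR{\mathbf{R}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cK{\mathcal{K}}
\newcommand\cM{\mathcal{M}}
\newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}}

\begin{document}

\title[Boundedness of stochastic singular integral operators]
{A short proof of the boundedness of stochastic singular integral operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{60H15, 42B20, 42B25}
\keywords{Stochastic singular integral operator, $L_p$-estimate, H\"ormander
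condition, parabolic Littlewood-Paley inequality}

\begin{abstract}
Let $W_t$ be a Wiener process and $K$ a random kernel. I.~Kim and K.-H.~Kim
showed that the operator
$$
\bT g(t,x)=\int_0^t\int_{\cO}K(r,t,z,x)g(r,z)\,dz\,dW_r
$$
is bounded on $L_p$ for every $2<p<\infty$, provided that it is bounded on $L_2$
and $K$ satisfies a stochastic H\"ormander condition. We give a short proof of
this theorem. The data are split only once, along a level set defined by the
maximal function of their square function. The outcome is a pointwise
inequality, and the inequalities of Chebyshev and H\"older turn it into the
$L_p$-estimate. No sharp function, Calder\'on-Zygmund decomposition, good-$\lambda$
argument, or duality is involved. The hypothesis that the underlying
quasi-metric admits the Fefferman-Stein theorem is removed.
\end{abstract}

\maketitle

\section{Introduction}

A basic principle of Calder\'on-Zygmund theory is that a little regularity of the
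kernel carries an $L_2$-estimate over to other exponents. In the form due to
H\"ormander \cite{Ho}, an $L_2$-bounded operator $f\mapsto\int K(x,z)f(z)\,dz$ is
bounded on $L_p(\fR^d)$ for $2<p<\infty$ as soon as
$$
\sup_{x,y}\int_{|x-z|>2|x-y|}|K(x,z)-K(y,z)|\,dz<\infty .
$$
The parabolic version of this result gives the maximal $L_p$-regularity of the
heat equation; see \cite{St} for the general theory.

For the stochastic heat equation
\begin{equation}\label{heat}
du=\Delta u\,dt+g^k\,dW^k_t,\qquad u(0,\cdot)=0,
\end{equation}
the corresponding estimate $\|\nabla u\|_{\bL_p}\le N\|g\|_{\bL_p}$, $p\ge2$, is
due to Krylov \cite{Kr94,Kr99}, who deduced it from a parabolic Littlewood-Paley
inequality. An approach through the $H^\infty$-calculus was developed in
\cite{NVW}. Kim and Kim \cite{KK} found a stochastic form of H\"ormander's
condition and proved that it carries the $L_2$-estimate over to all $p>2$, for
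random kernels and doubling quasi-metrics. Lorist and Veraar \cite{LV} later
built a theory for operator-valued kernels.

The purpose of this article is to give a simpler proof of the theorem of Kim and
Kim. By the Burkholder-Davis-Gundy inequality, the problem is to bound a square
function $\cG f$ in $L_p$. We know of three routes to such a bound under a
H\"ormander condition.
\begin{enumerate}
\item The route of \cite{KK} estimates the sharp function of $\cG f$. One splits
$f$ by height and again near every ball, runs a Marcinkiewicz argument, and
invokes the Fefferman-Stein theorem \cite{FS}. The version of that theorem used
there \cite{DK} rests on Christ's dyadic cubes and a stopping time argument.
\item One can linearize $\cG$, prove a weak type $(1,1)$ bound for the adjoint
by a Calder\'on-Zygmund decomposition, interpolate, and dualize, as in the
classical theory \cite{St}.
\item One can cover a level set by cubes or balls, prove a density estimate with
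a small parameter in each of them, and sum to get a good-$\lambda$ inequality;
see \cite{CP,Sh,AM} and also \cite{LW}.
\end{enumerate}
Each route adds a decomposition of the space into cubes or balls to the
Hardy-Littlewood and Lebesgue theorems. We show that those two textbook theorems
are enough.

Let us describe the approach. With $\cM$ the Hardy-Littlewood maximal operator,
put $F=\cM\cG f\vee|f|$. We prove that, for every $\lambda>0$ and at every point,
\begin{equation}\label{idea}
\cM\cG f\le A\lambda+2\,\cM\cG\big(f1_{\{F>\lambda\}}\big).
\end{equation}
The reason is that a ball lying deep inside $\{F>\lambda\}$ stays away from the
support of $f1_{\{F\le\lambda\}}$, so H\"ormander's condition applies with no
local term, while on any other ball the average of $\cG f$ is already of order
$\lambda$. Applying the $L_2$-estimate to \eqref{idea} and integrating in
$\lambda$ gives $\int F^p\le N\int|f|^2F^{p-2}$, and H\"older's inequality
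finishes the proof. The constant obtained grows exponentially in $p$; we make no
attempt to optimize it.

Several ingredients are borrowed. The passage to $\cG$ is that of
\cite{Kr94,KK}, and Lemma \ref{osc} below is the usual way to apply
H\"ormander's condition, as in \cite[Lemma 3.5]{KK}. Enlarging a ball until it
leaves a level set goes back to good-$\lambda$ arguments such as \cite{CF}; the
resulting bounds are often called maximum principles, see e.g.\ \cite{LSU}.
Level sets of the maximal function of the unknown are central to route (3),
which is the closest earlier method, and modifying a function on such a set is
familiar from Lipschitz truncation \cite{AF}. Our last step follows the standard
proof of Doob's $L_p$-inequality. What we have not seen elsewhere is the use of
the single global splitting \eqref{idea} in place of the local estimates and
their summation.

Section \ref{sec main} contains the setting and the theorem. The parabolic
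Littlewood-Paley inequality is proved in Section \ref{sec LP}, and the theorem is
deduced from it in Section \ref{sec pf}. As an illustration, Section
\ref{sec app} recovers Krylov's estimate.

We close the introduction with some notation. Points of $\fR^{d+1}$ are written
$X=(t,x)$, $Y=(s,y)$, $Z=(r,z)$. We write $|E|$ for the Lebesgue measure of a set
$E$, $1_E$ for its indicator, and $(u)_E=|E|^{-1}\int_Eu$. The norm of $a\in l_2$
is also denoted by $|a|$. As usual $a\wedge b=\min\{a,b\}$, $a\vee b=\max\{a,b\}$,
and the repeated index $k$ is summed in stochastic integrals. The constant $N$ may
change from one occurrence to the next. Statements of \cite{KK} are numbered as
in its arXiv version of August 2016.

\section{Main result}\label{sec main}

Let $(\Omega,\cF,P)$ be a probability space with a filtration $(\cF_t)$
satisfying the usual conditions, let $\cP$ be the predictable $\sigma$-algebra,
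and let $W^1,W^2,\ldots$ be independent Wiener processes relative to $(\cF_t)$.
Fix $T\in(0,\infty]$ and a domain $\cO\subset\fR^d$, and set
$$
D=(0,T)\times\cO,
$$
$$
\bL_p=L_p(\Omega\times(0,T),\cP;L_p(\cO)),\qquad
\bL_p(l_2)=L_p(\Omega\times(0,T),\cP;L_p(\cO;l_2)).
$$
The norm of $L_p(D)$ or $L_p(D;l_2)$ is denoted by $\|\cdot\|_p$.

The kernel $K(r,t,z,x)=K(\omega,r,t,z,x)$ is measurable with respect to the
product of $\cP$, in $(\omega,r)$, and the Borel $\sigma$-algebra, in $(t,z,x)$.
It vanishes for $r\ge t$. For $\varepsilon>0$ put
$$
\bT_\varepsilon g(t,x)=\int_0^{(t-\varepsilon)\vee0}\int_{\cO}
K(r,t,z,x)g^k(r,z)\,dz\,dW^k_r .
$$

\begin{defn}
A quasi-metric on $D$ is a symmetric function $\rho:D\times D\to[0,\infty)$ which
vanishes exactly on the diagonal and satisfies
$\rho(X,Y)\le N_\rho(\rho(X,Z)+\rho(Z,Y))$ for some $N_\rho\ge1$. Its balls are
the sets $B=B_c(X)=\{Z\in D:\rho(X,Z)<c\}$, and $aB:=B_{ac}(X)$. We call $\rho$
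doubling if the balls are measurable and, for some constant $N_D$,
\begin{equation}\label{double}
0<|2B|\le N_D|B|<\infty\qquad\text{for every ball }B .
\end{equation}
\end{defn}

We fix a doubling quasi-metric $\rho$. As is customary, we take its balls to be
open and Lebesgue measure to be Borel regular in the topology of $\rho$. This
costs no generality (Remark \ref{conventions}). The maximal function is
$$
\cM u(X)=\sup_{B\ni X}\,(|u|)_B .
$$
All we need from real analysis are the theorems of Hardy-Littlewood and Lebesgue,
in the following form; see \cite[Chapter III]{CW} or
\cite[Theorems 1.8 and 2.2]{He}.

\begin{thm}\label{HL}
There is a constant $N_{\cM}=N_{\cM}(N_\rho,N_D)$ such that for all $u\in L_2(D)$,
$$
\|\cM u\|_2\le N_{\cM}\|u\|_2\qquad\text{and}\qquad |u|\le\cM u\quad\text{a.e.}
$$
\end{thm}

\begin{assumption}[$L_2$-boundedness]\label{as L2}
For every $g\in\bL_2(l_2)$, the limit
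$\bT g:=\lim_{\varepsilon\downarrow0}\bT_\varepsilon g$ exists in $\bL_2$, and
$$
\|\bT g\|_{\bL_2}\le N_0\|g\|_{\bL_2(l_2)} .
$$
\end{assumption}

This presupposes that $\bT_\varepsilon g$ is defined: the inner integral
converges absolutely for almost all $(\omega,r,t,x)$, and the outer one is an
It\^o integral of a square integrable process for almost all $(t,x)$.

\begin{assumption}[Stochastic H\"ormander condition]\label{as hor}
There are constants $C_0,N_1>0$ such that, almost surely, for almost all
$(X,Y)\in D\times D$,
\begin{equation}\label{hor}
\int_0^T\left[\int_{\rho(X,Z)\ge C_0\rho(X,Y)}
|K(r,t,z,x)-K(r,s,z,y)|\,dz\right]^2dr\le N_1 .
\end{equation}
\end{assumption}

We can now state the theorem.

\begin{thm}\label{main}
Let Assumptions \ref{as L2} and \ref{as hor} hold, and let $2<p<\infty$. Then for
all $g\in\bL_2(l_2)\cap\bL_p(l_2)$,
\begin{equation}\label{main est}
\|\bT g\|_{\bL_p}\le N\|g\|_{\bL_p(l_2)},
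\end{equation}
where $N=N(p,C_0,N_0,N_1,N_\rho,N_D)$. Hence $\bT$ extends uniquely to a bounded
operator from $\bL_p(l_2)$ to $\bL_p$, and \eqref{main est} holds for all
$g\in\bL_p(l_2)$.
\end{thm}

The proof is completed in Section \ref{sec pf}.

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 2.5]{KK}, since the step processes
from which $\bT$ is extended there belong to $\bL_2(l_2)\cap\bL_p(l_2)$. The
constant in \cite{KK} also depends on $N_\rho$ and $N_D$, although this is not
displayed. In addition, \cite{KK} assumes the Fefferman-Stein inequality
$\|u\|_p\le N\|u^\sharp\|_p$, which fails for $u=1$ when $|D|<\infty$. We do not
assume it, so bounded cylinders are allowed.
\end{remark}

\begin{remark}\label{conventions}
The two conventions made before Theorem \ref{HL} are evident in the usual
examples, and \cite{KK} inherits conventions of the same kind from \cite{DK}. They
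can always be arranged. Indeed, disjoint families of balls are countable by
\eqref{double}, so $(D,\rho)$ is separable and its open sets are measurable.
Next, $\rho$ is comparable to a power of a metric, with constants depending only
on $N_\rho$ (\cite{MS}, \cite[Proposition 14.5]{He}). Replacing $\rho$ by this
metric makes the balls open and alters only $N_\rho$, $N_D$, and $C_0$. Finally,
apply Lusin's theorem to the identity map from $D$ to the separable metric space
$(D,\rho)$. It shows that every measurable set is, up to a null set, a countable
union of $\rho$-compact subsets. Taking complements gives Borel regularity.
\end{remark}

\section{Parabolic Littlewood-Paley inequality}\label{sec LP}

In this section $\omega$ is fixed. Let $\cE$ be the space of bounded measurable
functions $f:D\to l_2$ which vanish outside a bounded subset of $\fR^{d+1}$. Put
$$
\cK f(r,X)=\int_{\cO}K(r,t,z,x)f(r,z)\,dz,\qquad
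\cG f(X)=\left[\int_0^T|\cK f(r,X)|^2\,dr\right]^{1/2}.
$$
Throughout the section we assume the following.
\begin{itemize}
\item[(i)] For each $f\in\cE$, the integral $\cK f(r,X)$ converges absolutely
for almost all $(r,X)$, and $\|\cG f\|_2\le N_0\|f\|_2$.
\item[(ii)] Inequality \eqref{hor} holds for almost all $(X,Y)$.
\end{itemize}
By Minkowski's inequality, $\cG(f_1\pm f_2)\le\cG f_1+\cG f_2$ a.e.

\begin{thm}[Parabolic Littlewood-Paley inequality]\label{LP}
Let $2<p<\infty$. Under {\rm(i)} and {\rm(ii)}, every $f\in\cE$ satisfies
$$
\|\cG f\|_p\le N(p,C_0,N_0,N_1,N_\rho,N_D)\,\|f\|_p .
$$
\end{thm}

We prove it after two lemmas. Set $\gamma=N_\rho(2C_0N_\rho+1)>1$. By
\eqref{double} there is $\kappa=\kappa(\gamma,N_D)\ge1$ such that
$|\gamma^2B|\le\kappa|B|$ for all balls $B$. Let $A=\kappa+\sqrt{N_1}$.

\begin{lemma}\label{osc}
Let $B$ be a ball, $h\in\cE$, $|h|\le\lambda$, and $h=0$ on $\gamma B$. Then
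$$
\cG h(X)\le\cG h(Y)+\sqrt{N_1}\,\lambda
\qquad\text{for almost all }(X,Y)\in B\times B .
$$
\end{lemma}

\begin{proof}
Let $c$ be the radius of $B$. If $X,Y\in B$ and $Z\notin\gamma B$, then
$$
\rho(X,Z)\ge\gamma c/N_\rho-c=2C_0N_\rho c\ge C_0\rho(X,Y).
$$
Therefore
$$
|\cK h(r,X)-\cK h(r,Y)|\le\lambda\int_{\rho(X,Z)\ge C_0\rho(X,Y)}
|K(r,t,z,x)-K(r,s,z,y)|\,dz .
$$
Take the $L_2$-norm in $r$ and use (ii).
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{key}
Let $f\in\cE$ and $\lambda>0$. Suppose that $|f|\le\lambda$ and
$\cM\cG f\le\lambda$ outside a measurable set $E\subset D$. Then
$$
\cM\cG f\le A\lambda+2\,\cM\cG(f1_E)\qquad\text{everywhere on }D .
$$
\end{lemma}

\begin{proof}
The claim is trivial if $E=D$, so let $E\ne D$. Put $b=f1_E$ and $h=f-b$. Given a
point $X$ and a ball $B\ni X$, we must show that
\begin{equation}\label{goal}
(\cG f)_B\le A\lambda+2\,\cM\cG b(X).
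\end{equation}
Let $j\ge0$ be the least integer with $\gamma^{j+2}B\not\subset E$, and let
$B'=\gamma^jB$. The ball $\gamma^2B'$ contains a point at which
$\cM\cG f\le\lambda$, so
$$
(\cG f)_{B'}\le\kappa\,(\cG f)_{\gamma^2B'}\le\kappa\lambda .
$$
If $j=0$, this proves \eqref{goal}. If $j\ge1$, then
$\gamma B'=\gamma^{j+1}B\subset E$ by minimality, so $h=0$ on $\gamma B'$. Also
$|h|\le\lambda$. Applying Lemma \ref{osc} to $B'$ and averaging over $B\times B'$,
we get $(\cG h)_B\le(\cG h)_{B'}+\sqrt{N_1}\lambda$. Since
$\cG f\le\cG b+\cG h$ and $\cG h\le\cG b+\cG f$, it follows that
$$
(\cG f)_B\le(\cG b)_B+(\cG b)_{B'}+(\cG f)_{B'}+\sqrt{N_1}\,\lambda .
$$
Both $B$ and $B'$ contain $X$, and \eqref{goal} follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{LP}]
Let $F=\cM\cG f\vee|f|$. By (i) and Theorem \ref{HL}, $F\in L_2(D)$. For
$\lambda>0$ put $b=f1_{\{F>\lambda\}}$. Lemma \ref{key} with $E=\{F>\lambda\}$,
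together with $|f|\le\lambda+|b|$, gives
$$
F\le A\lambda+2\,\cM\cG b+|b| .
$$
Moreover $\|2\cM\cG b+|b|\,\|_2\le L\|b\|_2$, where $L=2N_{\cM}N_0+1$. Thus, by
Chebyshev's inequality,
$$
\lambda^2\,\big|\{F>(A+1)\lambda\}\big|\le L^2\int_{\{F>\lambda\}}|f|^2\,dX .
$$
Multiply by $\lambda^{p-3}$ and integrate over $0<\lambda<R$. With $F_R=F\wedge R$,
Fubini's theorem and H\"older's inequality yield
$$
\frac{\|F_R\|_p^p}{p(A+1)^p}
\le\frac{L^2}{p-2}\int_D|f|^2F_R^{p-2}\,dX
\le\frac{L^2}{p-2}\,\|f\|_p^2\,\|F_R\|_p^{p-2}.
$$
The norm $\|F_R\|_p$ is finite because $F_R^p\le R^{p-2}F^2$, so we may cancel.
Letting $R\to\infty$ and recalling that $\cG f\le\cM\cG f\le F$ a.e., we obtain
\[
\|\cG f\|_p\le\|F\|_p\le L(A+1)^{p/2}\Big(\frac p{p-2}\Big)^{1/2}\|f\|_p .
\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec pf}

Assumption \ref{as L2} concerns expectations and predictable processes, whereas
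condition (i) concerns a fixed $\omega$ and all $f\in\cE$. For a nonrandom
kernel the passage between them is immediate, as in \cite[Lemma 3.2]{KK}. For a
random kernel any pathwise proof needs a short measure-theoretic argument, which
we include.

\begin{lemma}\label{pathwise}
Under Assumption \ref{as L2}, condition {\rm(i)} holds for almost every $\omega$.
\end{lemma}

\begin{proof}
By It\^o's isometry and monotone convergence, for $g\in\bL_2(l_2)$,
\begin{equation}\label{ito}
\bE\|\cG g\|_2^2=\lim_{\varepsilon\downarrow0}\|\bT_\varepsilon g\|_{\bL_2}^2
\le N_0^2\,\bE\|g\|_2^2 .
\end{equation}
If $K$ is nonrandom, it suffices to take $g=f$. In general, let $\phi$ be a
bounded measurable scalar function on $\cO$ with bounded support. We claim that
for almost all $(\omega,r)$,
\begin{equation}\label{slice}
\int_D\Big|\int_{\cO}K(r,t,z,x)\phi(z)\,dz\Big|^2dX\le N_0^2\int_{\cO}|\phi|^2\,dz .
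\end{equation}
Indeed, the set $\Gamma_n$ of pairs $(\omega,r)$ with $r<n$ for which
\eqref{slice} fails is predictable. If it had positive measure, then
$g=(1_{\Gamma_n}\phi,0,0,\ldots)$ would violate \eqref{ito}.

Let $\Phi$ be the countable set of rational linear combinations of the functions
$1_{Q\cap\cO}$, where $Q$ is a cube with rational vertices. Outside one null set
of pairs $(\omega,r)$, inequality \eqref{slice} holds for all $\phi\in\Phi$, and
$K(r,t,\cdot,x)$ is integrable over every $Q\cap\cO$ for almost all $X$. Any
$\phi$ as above is the a.e.\ limit of a uniformly bounded sequence in $\Phi$
supported in a fixed cube. By dominated convergence in $z$ and Fatou's lemma in
$X$, \eqref{slice} holds for all such $\phi$ outside the same null set.

For almost every $\omega$, this null set contains almost no $r$. Given such an
$\omega$ and $f\in\cE$, take $\phi=f^k(r,\cdot)$ in \eqref{slice}, sum over $k$,
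and integrate in $r$. This gives (i).
\end{proof}

We now prove the theorem. Suppose first that $g\in\bL_2(l_2)$ is bounded and
vanishes outside a fixed bounded subset of $D$, so that $g(\omega)\in\cE$. By
Lemma \ref{pathwise} and Assumption \ref{as hor}, Theorem \ref{LP} applies for
almost every $\omega$, with a constant independent of $\omega$. The
Burkholder-Davis-Gundy inequality and Fubini's theorem therefore give
$$
\int_D\bE|\bT_\varepsilon g(X)|^p\,dX\le N(p)\,\bE\|\cG g\|_p^p\le N\,\bE\|g\|_p^p .
$$
Along some sequence $\varepsilon\downarrow0$ we have $\bT_\varepsilon g\to\bT g$
a.e., so \eqref{main est} follows from Fatou's lemma.

For general $g\in\bL_2(l_2)\cap\bL_p(l_2)$, apply this to
$g_n=g1_{\{|g|\le n,\ r+|z|\le n\}}$. Since $\bT g_n\to\bT g$ in $\bL_2$, Fatou's
lemma gives \eqref{main est} again. Finally, $\bL_2(l_2)\cap\bL_p(l_2)$ is dense
in $\bL_p(l_2)$, which yields the extension. \qed

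\section{Application to SPDE: Krylov's estimate}\label{sec app}

The applications in \cite[Section 5]{KK} use only the statement of Theorem
\ref{main}, and we do not repeat them. We check the model case, in order to show
that a complete proof of Krylov's estimate takes only a few more lines.

Let $D=(0,\infty)\times\fR^d$, $\rho(X,Y)=|t-s|^{1/2}+|x-y|$, and
$H(\tau,w)=(4\pi\tau)^{-d/2}e^{-|w|^2/(4\tau)}$. The solution of \eqref{heat}
satisfies $u_{x^i}=\bT g$, where
$$
K(r,t,z,x)=1_{r<t}\,H_{w^i}(t-r,x-z).
$$
Assumption \ref{as L2} follows from It\^o's isometry, Plancherel's theorem, and
the identity $\int_0^\infty|\xi|^2e^{-2\tau|\xi|^2}d\tau=1/2$. By scaling,
$$
\int|\nabla^2H|\,dw\le\frac N\tau,\qquad
\int|\partial_\tau\nabla H|\,dw\le\frac N{\tau^{3/2}},\qquad
\int|w|\,|\nabla H|\,dw\le N .
$$
Take $C_0=4$ and $\delta=\rho(X,Y)>0$, and let $I(r)$ be the inner integral in
\eqref{hor}. If $r\le t-4\delta^2$, then $s-r\ge\frac34(t-r)$, and the first two
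bounds give $I(r)\le N\delta/(t-r)$. If $t-4\delta^2<r<t+\delta^2$, then
$\rho(X,Z)\ge4\delta$ forces $|x-z|\ge2\delta$ and $|y-z|\ge\delta$, so the third
bound gives $I(r)\le N/\delta$. For larger $r$ we have $I(r)=0$. Hence
$\int_0^\infty I^2\,dr\le N(d)$, and Theorem \ref{main} yields
$$
\|\nabla u\|_{\bL_p}\le N(d,p)\,\|g\|_{\bL_p(l_2)},\qquad 2\le p<\infty .
$$

\end{document}
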